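# A short proof of the existence of uni- and bimodal water waves with critical layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Aasen and Varholm on the bifurcation of uni- and bimodal steady gravity waves with affine vorticity. We prescribe the amplitudes of the critical Fourier modes at the bed, and ask what surface pressure sustains such a wave. To first order, this pressure is the dispersion function times the amplitude, for every value of the parameters. As a result no cokernel or transversality integral has to be computed, and nondegeneracy follows from the Riccati equation for $\sqrt z\coth\sqrt z$. One system of two equations covers both the resonant and the nonresonant case.

## 1. The theorem

Fix $\kappa>0$ and $\beta\in(0,1)$. All functions of $x$ are even and $2\pi/\kappa$-periodic. For $\Lambda=(\mu,\alpha,\lambda)$ in $\mathcal U=\{\mu\ne0,\ \alpha<0,\ 0<\lambda<\pi\}$, put

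$$\psi_0(y)=\mu\cos\big(|\alpha|^{1/2}(y-1)+\lambda\big),\qquad c=\psi_0'(1)\neq0 .$$

The steady water wave problem for the surface $\eta$ and the stream function $\psi$ is

$$
\begin{aligned}
&\Delta\psi=\alpha\psi &&\text{in } 0<y<1+\eta(x),\\
&\psi=\psi_0(0) &&\text{on } y=0,\\
&\psi=\psi_0(1),\quad \tfrac12|\nabla\psi|^2+\eta=\tfrac12c^2 &&\text{on } y=1+\eta(x).
\end{aligned}\tag{1}
$$

Let $\Sigma=\mathbb R\times[0,1]$, with coordinates $(x,s)$. As in [AV], we record a solution as $w=(\eta,\hat\phi)$, where $\hat\phi(x,s)=\psi(x,(1+\eta)s)-\psi_0(s)$, in the space

$$X=C^{2,\beta}(\mathbb R)\times\{\hat\phi\in C^{2,\beta}(\Sigma):\hat\phi|_{s=0}=\hat\phi|_{s=1}=0\}.$$

The solution $w=0$ is called *trivial*.

For integers $n\ge0$ let $z_n=\alpha+n^2\kappa^2$. Let $u_n(s)=\sinh(\sqrt{z_n}\,s)/\sqrt{z_n}$ be the solution of $u''=z_nu$ with $u(0)=0$, $u'(0)=1$. Define

$$r(\Lambda)=\frac1{c^2}+\frac{\psi_0''(1)}c=\frac1{\mu^2|\alpha|\sin^2\lambda}+|\alpha|^{1/2}\cot\lambda,\qquad d_n(\Lambda)=u_n'(1)-r\,u_n(1),$$

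$$\phi_n=u_n(s)\cos n\kappa x,\qquad \mathcal T\phi=\Big(-\frac{\phi|_{s=1}}c,\ \phi-\frac{s\psi_0'(s)}c\,\phi|_{s=1}\Big).$$

Fix $\Lambda^*\in\mathcal U$, and let $M=\{n_1<\dots<n_N\}$ be the set of $n\geq0$ with $d_n(\Lambda^*)=0$. Put $w_j^*=\mathcal T\phi_{n_j}$, evaluated at $\Lambda^*$. We shall see that these vectors form a basis of the kernel of the linearized problem, so the hypotheses on $M$ below are the kernel hypotheses of [AV].

**Theorem** ([AV, Theorems 4.3 and 5.2]). *Fix $\mu=\mu^*$ and assume*

$$\cot\lambda^*\ne-\tfrac12(\mu^*)^2|\alpha^*|^{3/2}.\tag{T}$$

**(A)** *Let $M=\{n_1\}$ with $n_1\ge1$, and fix also $\alpha=\alpha^*$. There is an analytic curve of solutions $(w,\lambda)(t)$, $|t|<\varepsilon$, equal to $(0,\lambda^*)$ at $t=0$, with $w=tw_1^*+O(t^2)$. It contains all nontrivial solutions near $(0,\lambda^*)$.*

**(B)** *Let $M=\{n_1,n_2\}$ with $1\le n_1<n_2$, and assume*

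$$r(\Lambda^*)\notin\{0,1\}\quad\text{or}\quad\alpha^*+n_2^2\kappa^2=0.\tag{N}$$

*(i) Suppose $n_1\nmid n_2$. There is an analytic family of solutions $(w,\alpha,\lambda)(t)$, $t\in\mathbb R^2$, $|t|<\varepsilon$, equal to $(0,\alpha^*,\lambda^*)$ at $t=0$, with*

$$w=t_1w_1^*+t_2w_2^*+O(|t|^2).$$

*Every nontrivial solution near $(0,\alpha^*,\lambda^*)$ belongs to this family or has period $2\pi/(n_1\kappa)$ or $2\pi/(n_2\kappa)$.*

*(ii) Suppose $n_1\mid n_2$. Let $0<\delta<1$, and let $P$ be any bounded projection of $X$ onto $\operatorname{span}\{w_1^*,w_2^*\}$. There is an analytic family of solutions $(w,\alpha,\lambda)(\rho,v)$, $0\le\rho<\varepsilon$, $|\sin v|>\delta$, equal to $(0,\alpha^*,\lambda^*)$ at $\rho=0$, with*

$$w=\rho\cos v\,w_1^*+\rho\sin v\,w_2^*+O(\rho^2).$$

*Every nontrivial solution near $(0,\alpha^*,\lambda^*)$ for which $Pw=\rho\cos v\,w_1^*+\rho\sin v\,w_2^*$ with $|\sin v|>\delta$ belongs to this family or has period $2\pi/(n_2\kappa)$.*

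The nearby nontrivial solutions of period $2\pi/(n_j\kappa)$ form the set called $\mathcal S^{(n_j)}_{\mu^*}$ in [AV]. There the families are stated to be smooth.

## 2. Previous proofs, and what is new

Ehrnström, Escher and Wahlén [EEW] first constructed uni- and bimodal solutions of (1), with bifurcation parameters $\mu$ and $(\mu,\alpha)$. Aasen and Varholm [AV] adapted that argument to prove the theorem above. Ehrnström and Wahlén [EW] extended the same method to three modes.

I know of no later proof of this theorem. The closest later arguments are these.

- Kozlov and Lokharu [KL] obtain any number of modes. They perturb the vorticity function out of the affine class and solve an inverse spectral problem.
- Lokharu, Seth and Wahlén [LSW] express transversality through the dispersion relation for Beltrami flows, after reducing the problem to the surface. The analogous reduction for (1) fails when $\alpha$ is a Dirichlet eigenvalue of $\Delta$, which the theorem allows.
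- Abstract multi-parameter bifurcation theorems, such as Seth's theorem restated in [HTW], leave the Fredholm and transversality properties to be verified.

What is new here is the proof. It still reduces the problem to finitely many equations, but the reduction is chosen so that the main computations of [EEW, AV] do not arise.

| In [AV] | Here |
|---|---|
| Linearization of the flattened interior equation, and conjugation by $\mathcal T$ (Proposition 2.8) | The laminar flow drops out of this equation exactly |
| Description of the range and of the cokernel projection (Theorem 3.11, quoted from [EEW]) | Not needed |
| Parameter derivatives of the operator, integrated against the cokernel (Lemmas 4.1 and 5.1) | Not needed, because of identity (3) |
| Evaluation of the resulting determinant in two cases | The Riccati identity (9) |
| Separate implicit function arguments for (i) and (ii) | One system, (10), solved near one point |

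Several ingredients have precedents. Step 1 is a nonlinear form of the map $\mathcal T$ of [EEW], that is, of Alinhac's "good unknown"; its linear form is used to eliminate $\eta$ in [KL]. Step 2 is a bordered form of Lyapunov–Schmidt reduction, as used in numerical bifurcation theory [JS]. Factoring the reduced equations by means of shorter periods is as in [BT, EEW]. A computation equivalent to (9) appears in [EW, §4], where it is used to construct kernels.

## 3. Proof

Besides the analytic implicit function theorem and the Fredholm alternative, we use one standard fact about the Laplacian. Put

$$E=\{\phi\in C^{2,\beta}(\Sigma):\phi|_{s=0}=0\},\qquad Y=C^\beta(\Sigma)\times C^{1,\beta}(\mathbb R).$$

**(S)** *The map $\phi\mapsto(\Delta\phi,(\phi_s+\phi)|_{s=1})$ is an isomorphism $E\to Y$.*

Injectivity follows by integration by parts. For surjectivity, note that a periodic strip is conformally an annulus. There the Dirichlet problem, and the Robin problem with positive coefficient, are uniquely solvable in $C^{2,\beta}$ [GT, Theorems 6.14 and 6.31]. Subtract a Dirichlet solution to reduce to data $(0,g)$. Then take the harmonic function on $|s|<1$ with $\pm\phi_s+\phi=\pm g$ on $s=\pm1$. By uniqueness it is odd in $s$ and even in $x$.

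### Step 1. Subtract the laminar flow before flattening

Take as the unknown

$$\phi(x,s)=(\psi-\psi_0)\big(x,(1+\eta)s\big)=\hat\phi+\psi_0(s)-\psi_0\big((1+\eta)s\big).$$

The condition $\hat\phi|_{s=0}=0$ says that $\phi\in E$. The condition $\hat\phi|_{s=1}=0$ says that $\phi|_{s=1}=\psi_0(1)-\psi_0(1+\eta)$. Since $c\ne0$, this scalar relation can be inverted:

$$\eta=H(\phi|_{s=1},\Lambda),\qquad H\text{ analytic},\qquad H(\xi,\Lambda)=-\xi/c+O(\xi^2).$$

So each small $\phi\in E$ determines $\eta$, and then $\hat\phi$. Hölder spaces are Banach algebras, so $(\phi,\Lambda)\mapsto(w,\Lambda)$ is an analytic diffeomorphism between neighbourhoods of $(0,\Lambda^*)$ in $E\times\mathcal U$ and in $X\times\mathcal U$. The two displayed formulas give $w=\mathcal T\phi+O(\|\phi\|^2)$.

The function $\psi_0$ solves $\Delta\psi_0=\alpha\psi_0$ in the whole plane, so it drops out of the interior equation. On the surface we have $\psi_x=-\eta_x\psi_y$. Hence (1) is equivalent to $G(\phi,\Lambda)=0$, where $G=(G_1,G_2)$ is the analytic $Y$-valued map

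$$
\begin{aligned}
G_1&=\Big(\partial_x-\frac{s\eta_x}{1+\eta}\partial_s\Big)^2\phi+\frac{\phi_{ss}}{(1+\eta)^2}-\alpha\phi,\\
G_2&=\frac1c\Big[\frac{1+\eta_x^2}2\Big(\psi_0'(1+\eta)+\frac{\phi_s|_{s=1}}{1+\eta}\Big)^2+\eta-\frac{c^2}2\Big].
\end{aligned}
$$

Clearly $G(0,\Lambda)=0$. To first order, $G_2=\phi_s+(\psi_0''(1)+1/c)\eta$ and $\eta=-\phi/c$ at $s=1$. Thus $L_\Lambda=D_\phi G(0,\Lambda)$ is

$$L_\Lambda\phi=\big(\Delta\phi-\alpha\phi,\ (\phi_s-r\phi)|_{s=1}\big).\tag{2}$$

In particular, for every $n$ and **every** $\Lambda$,

$$L_\Lambda\phi_n=\big(0,\ d_n(\Lambda)\cos n\kappa x\big).\tag{3}$$

Let $a_n(\phi)$ be the $n$-th cosine coefficient of $\phi_s|_{s=0}$, so that $a_m(\phi_n)=\delta_{mn}$. If $\phi\in E$ and $\Delta\phi=\alpha\phi$, then the $n$-th cosine coefficient of $\phi$ solves $u''=z_nu$, $u(0)=0$. It therefore equals $a_n(\phi)u_n(s)$. Together with (3), this shows that the $\phi_{n_j}$ form a basis of $\ker L_{\Lambda^*}$.

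### Step 2. Prescribe the amplitudes and solve for the pressure

Given $t\in\mathbb R^N$, we seek $\phi\in E$ and $p\in\mathbb R^N$ with

$$G(\phi,\Lambda)=\Big(0,\ \sum_jp_j\cos n_j\kappa x\Big),\qquad a_{n_j}(\phi)=t_j\quad(1\le j\le N).\tag{4}$$

The new term in Bernoulli's condition is, up to a constant factor, a pressure applied to the surface.

**Lemma 1.** *For $(t,\Lambda)$ near $(0,\Lambda^*)$, problem (4) has a unique small solution $(\phi,p)=(\Phi,p)(t,\Lambda)$. It is analytic in $(t,\Lambda)$, and*

$$\Phi=\sum_jt_j\phi_{n_j}+O(|t|^2),\qquad p_j=d_{n_j}(\Lambda)\,t_j+O(|t|^2).\tag{5}$$

*Proof.* The linearization of (4) at $(\phi,p)=0$ is the operator

$$(\phi,p)\mapsto\Big(L_\Lambda\phi-\big(0,\textstyle\sum_jp_j\cos n_j\kappa x\big),\ (a_{n_j}(\phi))_j\Big)$$

from $E\times\mathbb R^N$ to $Y\times\mathbb R^N$. It differs from the product of the isomorphism (S) and the identity of $\mathbb R^N$ by lower-order and finite-rank terms, which are compact. So it is invertible if it is injective.

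Let $(\phi,p)$ be in its kernel at $\Lambda^*$. The cosine coefficients of $\phi$ are $a_n(\phi)u_n$. For $n\in M$ we have $a_n(\phi)=0$ by assumption. For $n\notin M$ the boundary condition gives $a_n(\phi)d_n(\Lambda^*)=0$, so again $a_n(\phi)=0$. Hence $\phi=0$, and then $p=0$.

The implicit function theorem now gives $(\Phi,p)$, which vanishes at $t=0$ by uniqueness. The linearized problem stays uniquely solvable for $\Lambda$ near $\Lambda^*$. By (3), its solution with data $(0,t)$ is $\phi=\sum t_j\phi_{n_j}$, $p_j=d_{n_j}(\Lambda)t_j$. This gives (5). ∎

Let $W(t,\Lambda)\in X$ correspond to $\Phi(t,\Lambda)$ under Step 1. The solutions of (1) near $(0,\Lambda^*)$ are then exactly the $W(t,\Lambda)$ with $p(t,\Lambda)=0$. Such a solution is trivial exactly when $t=0$. By (5),

$$W(t,\Lambda)=\sum_jt_jw_j^*+O\big(|t|^2+|t|\,|\Lambda-\Lambda^*|\big).\tag{6}$$

**Lemma 2.** *In case (B), let $\{i,j\}=\{1,2\}$ and $n_i\nmid n_j$. If $t_j=0$, then $p_j=0$ and $W$ has period $2\pi/(n_i\kappa)$.*

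*Proof.* The only multiple of $n_i$ in $M$ is $n_i$. So Lemma 1, applied with $n_i\kappa$ in place of $\kappa$, gives a small solution of period $2\pi/(n_i\kappa)$ with amplitude $t_i$, forced only in the mode $\cos n_i\kappa x$. Its $n_j$-th cosine coefficient vanishes, so it solves (4) with $t_j=p_j=0$. By uniqueness it is $(\Phi,p)$. ∎

### Step 3. The dispersion relations are independent

Differentiating $r$ gives

$$r_\lambda=-\frac2{c^2}\Big(\cot\lambda+\frac{\mu^2|\alpha|^{3/2}}2\Big),$$

so (T) says that $r_\lambda(\Lambda^*)\neq0$.

For $n\in M$ we have $u_n(1)\ne0$ at $\Lambda^*$, since otherwise $d_n=0$ would give $u_n(1)=u_n'(1)=0$. Near $\Lambda^*$ we may therefore write

$$d_n=u_n(1)\,\big(\ell(z_n)-r\big),\qquad \ell(z)=\sqrt z\coth\sqrt z=1+\tfrac13z+\cdots.\tag{7}$$

In case (A) this gives $\partial_\lambda d_{n_1}(\Lambda^*)\ne0$. In case (B) it gives, at $\Lambda^*$,

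$$\det\frac{\partial(d_{n_1},d_{n_2})}{\partial(\alpha,\lambda)}=u_{n_1}(1)\,u_{n_2}(1)\,r_\lambda\,\big(\ell'(z_{n_2})-\ell'(z_{n_1})\big).\tag{8}$$

We claim that this determinant is nonzero. From $\coth'=1-\coth^2$ we get

$$z\,\big(2\ell'(z)-1\big)=\ell(z)\big(1-\ell(z)\big).\tag{9}$$

At both $z_{n_1}$ and $z_{n_2}$ the right side equals $r(1-r)$. Suppose that $\ell'$ had the same value at these two distinct points. By (9) that value would be $\frac12$, and then $r\in\{0,1\}$. Also $z_{n_2}\ne0$, because $\ell'(0)=\frac13$. This contradicts (N).

### Step 4. Make the pressure vanish

Define analytic functions $q_j$ by $p_j=t_jq_j+p_j|_{t_j=0}$. By (5),

$$q_j(0,\Lambda)=d_{n_j}(\Lambda).$$

**Case (A).** Here $p_1=t_1q_1$, so the nontrivial solutions are given by $q_1=0$, $t_1\neq0$. By Step 3 and the implicit function theorem, $q_1=0$ has a locally unique analytic solution $\lambda=\lambda(t_1)$ with $\lambda(0)=\lambda^*$. The expansion follows from (6).

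**Case (B).** Since $n_2\nmid n_1$, Lemma 2 and (5) give

$$p_1=t_1q_1,\qquad p_2=t_2q_2+t_1^2\,h(t_1,\Lambda),$$

with $h$ analytic. If $n_1\nmid n_2$, then $h\equiv0$, again by Lemma 2.

Introduce an independent small parameter $\sigma$, and consider the system

$$q_1=0,\qquad q_2+\sigma h=0.\tag{10}$$

At $(t,\sigma)=0$ it reads $d_{n_1}=d_{n_2}=0$. By Step 3 it therefore has a locally unique analytic solution $(\alpha,\lambda)=A(t,\sigma)$ with $A(0,0)=(\alpha^*,\lambda^*)$. Both parts of (B) follow by choosing $\sigma$.

*(i) Take $\sigma=0$.* Then $p=0$ for all small $t$, and (6) gives the expansion. Conversely, a nearby solution with $t_1t_2\ne0$ satisfies $q_1=q_2=0$, so it lies in this family. A solution with $t_1t_2=0$ has one of the two stated periods, by Lemma 2.

*(ii) Take $\sigma=t_1^2/t_2$.* For a small $\varepsilon_0>0$ this is allowed throughout the region

$$D=\{t:\ |t|<\varepsilon_0,\ t_1^2<\varepsilon_0|t_2|\},$$

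and it gives $p=0$ there. Conversely, a nearby solution with $t\in D$ and $t_1\ne0$ satisfies (10) with this $\sigma$, so it lies in this family. A solution with $t_1=0$ has period $2\pi/(n_2\kappa)$, by Lemma 2.

It remains only to express this family in the coordinates of the statement. Identify $\mathbb R^2$ with $\mathbb C$ and write $t=\rho e^{iv}$, with $v\in\mathbb R/2\pi\mathbb Z$. Then $\sigma=\rho\cos^2v/\sin v$. So the family is analytic in $(\rho,v)$ near the compact set

$$K=\{\rho=0,\ |\sin v|\ge\delta/2\},$$

and $\Lambda-\Lambda^*=O(\rho)$ there. The expansion follows from (6).

Let $\tau\in\mathbb C$ be the coordinate vector of $Pw$ in the basis $w_1^*,w_2^*$. By (6), $|\tau-t|=o(|t|)$ as a solution tends to $(0,\Lambda^*)$. Hence a nearby nontrivial solution has $\tau\neq0$, and if $|\tau_2|>\delta|\tau|$, then its $(\rho,v)$ is close to $K$ and $t\in D$.

On the family, $\tau=\rho e^{iv}(1+\rho R)$ with $R(\rho,v)$ analytic. The polar coordinates of $\tau$ are thus given by

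$$(\rho,v)\mapsto\big(\rho\,|1+\rho R|,\ v+\arg(1+\rho R)\big).$$

This map fixes $K$ pointwise and has Jacobian $1$ there, so it is an analytic diffeomorphism near $K$. Take its components as the new parameters and restrict to $|\sin v|>\delta$. The expansion is unchanged, since $\tau-t=O(\rho^2)$. This proves (ii), and the theorem. ∎

## 4. Further consequences

**A larger resonant family.** In case (ii), Step 4 gives a single family on all of $D$. This region contains a truncated sector $|\sin v|>\delta$ for every $\delta$, and near the origin it omits only a cusp around the $t_1$-axis. Parabolic regions of this kind also occur in [KL].

**The local descriptions in [AV].** Condition (T) was used only to get $r_\lambda\ne0$. Since $r_\mu=-2/(\mu c^2)$ never vanishes, the theorem holds without (T) when the roles of $\lambda$ and $\mu$ are exchanged. This is the choice made in [EEW].

The parameters that were held fixed can also be left free in Step 4. In case (A) we then solve $q_1=0$ for $\mu$ in terms of $(t_1,\alpha,\lambda)$. This gives all nontrivial solutions in a full neighbourhood of $(0,\Lambda^*)$ in $X\times\mathcal U$, which is [AV, Theorem 4.10].

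In case (B)(i) we solve $q_1=q_2=0$ for $(\alpha,\mu)$ in terms of $(t,\lambda)$. The remaining nontrivial solutions in a full neighbourhood have $t_1t_2=0$, and are described by case (A) with $n_1\kappa$ or $n_2\kappa$ in place of $\kappa$. This is [AV, Theorem 5.7].

## References

Statement numbers for [AV] refer to the arXiv version.

[AV] A. Aasen, K. Varholm, *Traveling gravity water waves with critical layers*, J. Math. Fluid Mech. 20 (2018); arXiv:1508.04664.

[BT] P. Baldi, J. F. Toland, *Bifurcation and secondary bifurcation of heavy periodic hydroelastic travelling waves*, Interfaces Free Bound. 12 (2010); arXiv:0812.0071.

[EEW] M. Ehrnström, J. Escher, E. Wahlén, *Steady water waves with multiple critical layers*, SIAM J. Math. Anal. 43 (2011); arXiv:1004.5227.

[EW] M. Ehrnström, E. Wahlén, *Trimodal steady water waves*, Arch. Ration. Mech. Anal. 216 (2015); arXiv:1311.0036.

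[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HTW] B. Hilder, G. To, E. Wahlén, *Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows*, arXiv:2607.03282.

[JS] A. D. Jepson, A. Spence, *On a reduction process for nonlinear equations*, SIAM J. Math. Anal. 20 (1989).

[KL] V. Kozlov, E. Lokharu, *N-modal steady water waves with vorticity*, J. Math. Fluid Mech. 20 (2018); arXiv:1612.04671.

[LSW] E. Lokharu, D. S. Seth, E. Wahlén, *An existence theory for small-amplitude doubly periodic water waves with vorticity*, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1908.02655.
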